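\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}

\title[Intermediate phase for oriented percolation]
{A short proof of the intermediate phase for oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider oriented percolation on $\bbN\times\bbZ^d$, where the edge from
$(n,x)$ to $(n+1,y)$ is open with probability $pf(y-x)$. Lacoin obtained
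asymptotic lower bounds, for the nearest-neighbor and spread-out models, on the
threshold $p_c^{(2)}$ below which the number of open paths is exponentially
smaller than its mean. We derive both bounds from one explicit inequality, valid
for every $f$, whose proof consists of a fractional moment and a union bound.
A separate second moment computation then gives $p_c<p_c^{(2)}$ for sufficiently
spread-out models in every dimension $d\ge3$. This was known for $d\ge5$, through
the lace expansion.
\end{abstract}

\maketitle

\section{Introduction}

In oriented percolation the mean number of open paths of a given length is
explicit, and one may ask whether the actual number keeps up with it. Lacoin
\cite{Lac12} showed that it need not do so, even when infinite paths exist. The
mechanism he identified is that an open path carries open detours, and each
detour doubles the number of paths. The mean is then dominated by rare
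configurations with very many paths. This note gives a short proof of his bounds.
We count only the detours during which no other detour ends. These can be taken
or skipped independently of one another, and a single union bound estimates their
mean number, whatever the model and whatever their length.

\section{Model and result}

\subsection{The model}
Let $f$ be a symmetric, finitely supported probability on $\bbZ^d$, and let
$0<p\le p_{\max}:=1/\|f\|_\infty$. Under $\bbP_p$, the edges from $(n,x)$ to
$(n+1,y)$ are open independently, with probability $pf(y-x)$. We have two examples
in mind.
\begin{itemize}
\item The \emph{nearest-neighbor model} is $f(z)=\frac1{2d}\ind_{|z|_1=1}$.
\item The \emph{spread-out model} is $f(z)=f_L(z):=F(z/L)/\sum_{y\in\bbZ^d}F(y/L)$.
Here $L$ is a large integer and $F$ is a fixed continuous, compactly supported
probability density on $\bbR^d$, even in each coordinate.
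\end{itemize}

A \emph{path} is a sequence $S=(S_n)_{a\le n\le b}$ with positive \emph{weight}
\[
w(S):=\prod_{n=a+1}^b f(S_n-S_{n-1}).
\]
We view it as a graph on the sites $(n,S_n)$. It is \emph{open} if all its edges
are, which has probability $p^{b-a}w(S)$. The paths of length $n$ between two
given sites have total weight at most $\|f^{*n}\|_\infty$. We write $\cS_N$ for
the set of paths of length $N$ from $(0,0)$; its total weight is $1$. The
percolation threshold $p_c$ is the infimum of the $p$ for which an infinite open
path from $(0,0)$ exists with positive probability.

\subsection{Growth rate and renormalized partition function}
Let $Z_N(x)$ be the number of open paths from $(0,0)$ to $(N,x)$, and let
$Z_N:=\sum_xZ_N(x)$, so that $\bbE_p[Z_N]=p^N$. Set $W_N(x):=p^{-N}Z_N(x)$ and
$W_N:=p^{-N}Z_N$. We say that $W_N$ \emph{decays exponentially} if, for some
$c>0$, almost surely $W_N\le e^{-cN}$ for all large $N$. Define
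\[
p_c^{(2)}:=\inf\Big\{p\ \Big|\ \bbP_p\Big(\limsup_{N\to\infty}\tfrac1N\log Z_N=\log p\Big)>0\Big\},
\]
with the value $p_{\max}$ if the set is empty. This is the threshold of
\cite{Lac12}, where the $\limsup$ is shown to be almost surely constant on the
event of percolation.

\subsection{Known results from the literature}
The growth of $Z_N$ was considered by Darling \cite{Dar} and later by Yoshida
\cite{Yos}. Garet, Gou\'er\'e and Marchand \cite{GGM} proved, for a
nearest-neighbor model, that the $\limsup$ is a limit. For $d\ge3$, Kesten's
second moment argument \cite{CD} shows that $Z_N$ has the growth rate of its mean
when $p$ is large enough. The question is thus whether $p_c<p_c^{(2)}$.

Lacoin \cite{Lac12} answered it for the spread-out model with $d\ge5$. He compared
his lower bound on $p_c^{(2)}$ with the formula
\begin{equation}\label{vdhs}
p_c=1+\frac12\sum_{k\ge2}f_L^{*2k}(0)+O(L^{-2d}),\qquad d\ge5,
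\end{equation}
which van der Hofstad and Sakai \cite{HS} obtained by the lace expansion. They
expected \eqref{vdhs} to hold for $d=3,4$ with error $o(L^{-d})$, in analogy with
the contact process \cite{DP}.

\subsection{Results}
Our aim is to prove the main theorem of \cite{Lac12}. There the first error term
is stated as $o(d^{-2})$.

\begin{theorem}[Lacoin]\label{main}
For the nearest-neighbor model, as $d\to\infty$,
\begin{equation}\label{nn}
p_c^{(2)}\ge1+\frac{\log2}{2d^2}+O(d^{-3}).
\end{equation}
For the spread-out model in any dimension $d\ge3$, as $L\to\infty$,
\begin{equation}\label{so}
p_c^{(2)}\ge1+\log2\sum_{k\ge2}f_L^{*2k}(0)+O(L^{-3d/2}).
\end{equation}
\end{theorem}

Both bounds are instances of one inequality. Take two independent random walks
from $0$ with step law $f$. Let $u_k:=f^{*2k}(0)$ be the probability that they
meet at time $k$, and let $r_k$ be the probability that $k$ is the first positive
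time at which they meet. Put $M_\ell:=\sum_{n=1}^\ell\|f^{*n}\|_\infty$.

\begin{proposition}\label{general}
For any $f$ and any integer $\ell\ge2$, $W_N$ decays exponentially whenever
\[
\log_2p<\gamma_\ell:=\sum_{k=2}^\ell r_k\,(1-4kM_\ell).
\]
\end{proposition}

The proof in \cite{Lac12} builds the size-biased environment from a spine,
proves a large deviation estimate in that environment, and transfers it back. It
then estimates, separately for each model, the probability that a block of
well-chosen length carries at least one detour, called a bridge. We keep the
bridges and the finite volume criterion of that paper. The criterion follows in a
few lines from the fractional moment argument that Comets and Vargas \cite{CV}
used for directed polymers. The new step is Lemma \ref{count}, which counts
bridges of all lengths at once, so that no block length has to be tuned. A local
test for discarding overlapping bridges was used in \cite{Lac14} for self-avoiding
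walks, with bridges of length at most three.

\begin{remark}
The arXiv version of \cite{Lac12} uses blocks of length $N=L^{d/2}$. This loses
$\sum_k\min(1,k/N)u_k$, which is $O(L^{-3d/2})$ only for $d\ge5$. Lemma
\ref{count} has no such loss, and gives \eqref{so} as stated for $d=3,4$ too.
\end{remark}

The proof of Theorem \ref{main} is complete at the end of Section \ref{proofmain}.
Section \ref{threshold} is a supplement. It shows that the half of \eqref{vdhs}
needed for the intermediate phase does not require the lace expansion.

\begin{proposition}\label{pc}
For the spread-out model in any dimension $d\ge3$, as $L\to\infty$,
\[
p_c\le1+\Big(\frac12+o(1)\Big)\sum_{k\ge2}f_L^{*2k}(0).
\]
\end{proposition}

The sum is of order $L^{-d}$ and $\log2>1/2$, so we obtain the following. The
cases $d=3,4$ were left open in \cite{Lac12}, and we know of no earlier proof.

\begin{corollary}
For the spread-out model with $d\ge3$ and $L$ large, $p_c<p_c^{(2)}$.
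\end{corollary}

\begin{remark}
For the nearest-neighbor model, Kawamoto \cite[Theorem 1.1]{Kaw} has shown that
$p_c=1+(2d)^{-2}+O(d^{-3})$. Together with \eqref{nn}, this gives $p_c<p_c^{(2)}$
for large $d$.
\end{remark}

\subsection{Open questions}
Our arguments do not decide whether the constant $\log 2$ in Theorem \ref{main} is
optimal. Nor do they reach the conjecture of \cite{Lac12} that $p_c<p_c^{(2)}$
for the nearest-neighbor model in every dimension $d\ge3$.

\section{Technical preliminaries}

We record some standard random walk estimates for the spread-out model (compare
\cite[Appendix A]{HS}). We write $\beta:=L^{-d}$ and $\rho:=\sum_{k\ge2}r_k$. The
positive constants $c,C$ depend only on $d$ and $F$, and may change from line to
line.

\begin{lemma}\label{rw}
For the spread-out model with $d\ge3$ and $L$ large,
$\|f^{*n}\|_\infty\le C\beta n^{-d/2}$ for all $n\ge1$. Moreover
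\begin{equation}\label{rho}
\rho=\sum_{k\ge2}u_k+O(\beta^2)\qquad\text{and}\qquad c\beta\le\rho\le C\beta.
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is continuous, $\|f\|_\infty\le C\beta$, and $f\ge c\beta$ on a lattice
cube of side $R\asymp L$. For $\xi\in[-\pi,\pi]^d$ we have
$1-|\hat f(\xi)|^2=\sum_{x,y}f(x)f(y)(1-\cos(\xi\cdot(x-y)))$. Restricting this sum
to the cube gives
\[
1-|\hat f(\xi)|^2\ge c\Big(1-\prod_{i=1}^d\frac{\sin^2(R\xi_i/2)}{R^2\sin^2(\xi_i/2)}\Big)
\ge c\min(1,L^2|\xi|^2).
\]
Hence $|\hat f(\xi)|^n\le e^{-cnL^2|\xi|^2}+e^{-c(n-2)}|\hat f(\xi)|^2$ for $n\ge2$.
Fourier inversion and $\sum_xf(x)^2\le C\beta$ give the first claim.

Splitting at the first meeting time gives $u_k=r_k+\sum_{j=1}^{k-1}r_ju_{k-j}$.
Thus $0\le\sum_{k\ge2}(u_k-r_k)\le(\sum_{k\ge1}u_k)^2\le C\beta^2$. Finally
$u_2=\sum_xf^{*2}(x)^2\ge1/|\operatorname{supp}f^{*2}|\ge c\beta$.
\end{proof}

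\section{Reduction to a finite volume criterion}

For $m\ge1$ set
\[
H_m(p):=\sum_{S\in\cS_m}w(S)\,\bbE_p\big[\log Z_m(S_m)\ \big|\ S\text{ open}\big].
\]
The conditioning only forces the edges of $S$ to be open, so $H_m(p)$ is
non-negative and non-decreasing in $p$.

\begin{lemma}\label{criterion}
If $H_m(p)>m\log p$ for some $m$, then $W_N$ decays exponentially.
\end{lemma}

\begin{proof}
For $\theta>0$ let $\varphi(\theta):=\sum_x\bbE_p[W_m(x)^\theta]$, a finite linear
combination of exponentials. We have $\varphi(1)=1$. Writing $W_m(x)$ as a sum
over paths,
\[
\varphi'(1)=\sum_x\bbE_p[W_m(x)\log W_m(x)]=H_m(p)-m\log p>0.
\]
So $\varphi(\theta)<1$ for some $\theta\in(0,1)$. Decompose $W_{nm}$ according to
the positions at times $m,2m,\dots,nm$. The inequality
$(\sum a_i)^\theta\le\sum a_i^\theta$ and the independence of the $n$ time blocks
give $\bbE_p[W_{nm}^\theta]\le\varphi(\theta)^n$. By Markov's inequality and the
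Borel--Cantelli lemma, almost surely $W_{nm}^\theta\le\varphi(\theta)^{n/2}$ for
large $n$. The bound $Z_{N+1}\le|\operatorname{supp}f|\,Z_N$ takes care of the
other values of $N$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Counting isolated bridges}

\begin{lemma}\label{count}
For any $f$ and $m\ge\ell\ge2$,
\[
H_m(1)\ge\log2\sum_{k=2}^\ell(m-k+1)\,r_k\,(1-4kM_\ell).
\]
\end{lemma}

Proposition \ref{general} follows at once. If $p\ge1$ and $\log_2p<\gamma_\ell$,
then $H_m(p)\ge H_m(1)>m\log p$ for $m$ large. If $p<1$, then
$H_1(p)\ge0>\log p$. In both cases Lemma \ref{criterion} applies.

\begin{proof}[Proof of Lemma \ref{count}]
Take $p=1$, fix $S\in\cS_m$, and condition on $S$ being open. A \emph{bridge} over
$S$ is a path $B=(B_n)_{a\le n\le b}$, with $0\le a<b\le m$ and $2\le b-a\le\ell$,
that meets $S$ at its two ends and nowhere else. It has no edge in $S$. Its
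\emph{span} is the interval $(a,b]$. Call a bridge \emph{isolated} if it is open
and no other open bridge ends at a time in its span.

If two spans intersect, one contains the right end of the other. So isolated
bridges have disjoint spans, and each subset of them, substituted into $S$, gives
a different open path to $(m,S_m)$. Therefore
\begin{equation}\label{double}
\log Z_m(S_m)\ge\log2\cdot\#\{\text{isolated bridges}\}.
\end{equation}

Fix a bridge $B$ with span $(a,b]$ and length $k=b-a$. Call \emph{ear} a path of
length between $1$ and $\ell$ that has both ends on $S\cup B$, has no edge in
$S\cup B$, and ends at a time in $(a,b]$. Every bridge $B'\ne B$ that ends at a
time in $(a,b]$ contains an ear. Indeed, $B'$ is not contained in $B$. Delete from
$B'$ the edges of $B$, and take the last remaining piece. Its ends lie on
$S\cup B$. It ends either where $B'$ does, or at an interior site of $B'$ lying on
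$B$. Such a site is not on $S$, so its time is in $(a,b)$.

Thus, given that $B$ is open, it is isolated unless some ear is open, and each ear
is open with probability equal to its weight. For a given length and final time,
each end of an ear has at most two possible positions. So the ears have total
weight at most $4kM_\ell$, and
\begin{equation}\label{isolated}
\bbP_1(B\text{ is isolated}\mid S\text{ open})\ge w(B)\,(1-4kM_\ell).
\end{equation}

It remains to sum over $B$ and $S$. The weights describe two independent random
walks leaving the same site at time $a$, so for $0\le a\le m-k$,
\begin{equation}\label{rk}
\sum_{S\in\cS_m}w(S)\sum_{B\text{ with span }(a,a+k]}w(B)=r_k .
\end{equation}
Combining \eqref{double}, \eqref{isolated} and \eqref{rk} proves the lemma.
\end{proof}

\subsection{The two models}
In both models $p_{\max}\ge2\ge2^{\gamma_\ell}$, so Proposition \ref{general} gives
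\[
p_c^{(2)}\ge2^{\gamma_\ell}\ge1+\gamma_\ell\log2 .
\]

For the spread-out model take $\ell=L^d=1/\beta$. By Lemma \ref{rw},
$r_k\le u_k\le C\beta k^{-3/2}$ and $M_\ell\le C\beta$. Hence
\[
\rho-\gamma_\ell=\sum_{k>\ell}r_k+4M_\ell\sum_{k=2}^\ell kr_k
\le C\beta\ell^{-1/2}+C\beta^2\ell^{1/2}=2C\beta^{3/2}.
\]
With \eqref{rho}, this is \eqref{so}.

For the nearest-neighbor model take $\ell=2$, so that $M_2\le1/d$. Two walks first
meet at time $2$ in two cases: both go out and back, in different directions, or
they take the same two orthogonal steps in opposite orders. Hence
\[
r_2=\frac{2d(2d-1)+2d(2d-2)}{(2d)^4},\qquad
\gamma_2\ge r_2\Big(1-\frac8d\Big)=\frac1{2d^2}+O(d^{-3}).
\]
This is \eqref{nn}, and Theorem \ref{main} is proved. \qed

\begin{remark}
Using $r_k\le C\beta k^{-d/2}$ instead improves the error in \eqref{so} to
$O(L^{-8}\log L)$ for $d=4$ and to $O(L^{-2d})$ for $d\ge5$.
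\end{remark}

\section{Proof of Proposition \ref{pc}}\label{threshold}

We apply Kesten's second moment method \cite{CD} to connections across blocks of
length $m$, rather than to paths. A bridge inside a block is then no longer
counted twice. We use the usual diagrammatic bound of high-dimensional
percolation, and the BK inequality \cite{BK}: the probability that two connections
are realized by edge-disjoint open paths is at most the product of their
probabilities.

Fix $\alpha>1/2$ and let $p=1+\alpha\rho$. By \eqref{rho}, it suffices to show that
percolation occurs for large $L$. The integer $m\ge2$ is chosen below,
independently of $L$. Constants carry an index $m$ when they depend on $m$ or
$\alpha$.

\subsection{One block}
Let $\mu:=f^{*m}$ and $\tau(y):=\bbP_p(Z_m(y)\ge1)$. These functions have the same
support, and all ratios below are set to $0$ outside it. For $S\in\cS_m$, let
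$\Lambda(S)$ be the total weight of the bridges over $S$, with $\ell=m$. Then
$\Lambda(S)\le mM_m=O_m(\beta)$, and $\sum_Sw(S)\Lambda(S)\le m\rho$ by \eqref{rk}.
Any other path with the same ends as $S$ is obtained by substituting a non-empty
family of bridges with disjoint spans. Hence
\[
\bbE_p[Z_m(S_m)-1\mid S\text{ open}]\le p^m(e^{\Lambda(S)}-1)=\Lambda(S)+O_m(\beta^2).
\]
Since $\ind_{z\ge1}\ge z-\frac12z(z-1)$ for integers $z\ge0$, we get
\[
\tau(y)\ge\sum_{S\in\cS_m:\,S_m=y}w(S)\Big(1+\alpha m\rho-\tfrac12\Lambda(S)-C_m\beta^2\Big)
=:\mu(y)(1+\gep(y)).
\]
Here $\gep(y)=O_m(\beta)$ uniformly in $y$, and
$\sum_y\mu(y)\gep(y)\ge(\alpha-\frac12)m\rho-C_m\beta^2$. Expanding
$1/(1+\gep)$ gives
\begin{equation}\label{kappa}
\frac\mu\tau\le1+O_m(\beta),\qquad
\sum_y\frac{\mu(y)^2}{\tau(y)}\le\kappa:=1-\Big(\alpha-\frac12\Big)m\rho+C_m\beta^2 .
\end{equation}
We take $L$ so large that $\frac12\le\kappa\le1$ and
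$p^{2m}\max(\mu/\tau)^2\le2$.

\subsection{The second moment}
Let $Y_i(x,y)$ equal $\mu(y-x)/\tau(y-x)$ if an open path joins $((i-1)m,x)$ to
$(im,y)$, and $0$ otherwise. With $x_0=0$, set
\[
V_n:=\sum_{x_1,\dots,x_n}\prod_{i=1}^nY_i(x_{i-1},x_i).
\]
Then $\bbE_p[V_n]=1$, and $V_n>0$ implies $Z_{nm}>0$. By the Cauchy--Schwarz
inequality, $\bbP_p(Z_{nm}>0)\ge1/\bbE_p[V_n^2]$. As the graph is locally finite,
it is enough to bound $\bbE_p[V_n^2]$ uniformly in $n$. By independence of the
blocks and translation invariance,
\[
\bbE_p[V_n^2]=\sum_zK^n(0,z),\qquad
K(z,z'):=\sum_y\bbE_p[Y_1(0,y)\,Y_1(z,y+z')].
\]

By \eqref{kappa}, $K(0,0)\le\kappa$. Let now $(z,z')\ne(0,0)$, and suppose that both
connections in the definition of $K(z,z')$ occur. The event that they are realized
by edge-disjoint paths contributes, by the BK inequality, at most
\[
\sum_y\mu(y)\mu(y+z'-z)=f^{*2m}(z'-z)=:Q(z,z').
\]
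Otherwise, pick two open paths realizing them. Say that their first common edge
starts at time $j$ and their last common edge ends at time $m-k$. Then $j+k<m$ and
$(j,k)\ne(0,0)$. We obtain five edge-disjoint open paths: two of length $j$ that
merge, one of length $m-j-k$, and two of length $k$ that branch from its end. They
have at most $2m$ edges in all. Summed over $y$, the total weight of such
configurations is at most $f^{*2j}(z)f^{*2k}(z')$. By a union bound, this case
contributes at most $2f^{*2j}(z)f^{*2k}(z')$ for each $(j,k)$.

Put $c_0:=\sqrt\kappa$ and $c_j:=3$ for $j\ge1$, so that $c_jc_k\ge2$ unless
$j=k=0$. With $f^{*0}=\delta_0$, we have shown that for all $z,z'$,
\[
K(z,z')\le Q(z,z')+g(z)g(z'),\qquad g:=\sum_{j=0}^{m-1}c_jf^{*2j}.
\]
Expand the $n$-th power of the right-hand side, and group the terms by the number
$s$ of factors $g\otimes g$. Since $Q$ is a Markov kernel and
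$\delta_0\le\sqrt2\,g$, this gives
\[
\bbE_p[V_n^2]\le1+\sqrt2\,\|g\|_1\sum_{s\ge1}A^s,\qquad
A:=\sum_{t\ge0}\langle g,Q^tg\rangle=\sum_{t\ge0}\,\sum_{j,k=0}^{m-1}c_jc_k\,u_{j+k+tm}.
\]
In the last sum, the index $i=j+k+tm$ and the value of $j$ determine $k$ and $t$.
So each $i$ occurs at most $\min(i+1,m)$ times. By Lemma \ref{rw} and
\eqref{kappa},
\[
A\le\kappa+9\sum_{i\ge1}\min(i+1,m)\,u_i
\le1-\Big(\alpha-\frac12\Big)m\rho+C\beta\sqrt m+C_m\beta^2 ,
\]
where $C$ does not depend on $m$. Since $\rho\ge c\beta$, choosing first $m$ and
then $L$ large makes $A<1$. The second moments are then bounded, and percolation
occurs. \qed

\end{document}
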